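\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Equilibrium states for factors of $(-\beta)$-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every H\"older potential on every subshift factor of a $(-\beta)$-shift has a unique equilibrium state, provided that $\beta\ge\frac{1+\sqrt5}{2}$ and the $(-\beta)$-expansion of $1$ is not periodic with odd period. Shinoda and Yamamoto proved this for the zero potential. For all other $\beta>1$, uniqueness holds apart from finitely many periodic orbits, so every subshift factor of positive entropy is intrinsically ergodic. We also show that the result does not extend to all transitive piecewise monotonic maps. Our example disproves a conjecture of Buzzi and solves, in the negative, the problem of Hofbauer and Raith on the density of periodic measures.
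\end{abstract}

\section{Introduction}

Expansions in a real base $\beta>1$ are generated by R\'enyi's map $x\mapsto\beta x\bmod 1$ \cite{R}, whose coding space is the $\beta$-shift. Ito and Sadahiro \cite{IS} developed the corresponding theory for the base $-\beta$. In the normalization of \cite{LS}, the generating map is
\[
T_{-\beta}\colon(0,1]\to(0,1],\qquad T_{-\beta}(x)=-\beta x+\lfloor\beta x\rfloor+1,
\]
and its coding space is the $(-\beta)$-shift $\Sigma_{-\beta}$.

The thermodynamic formalism of $\beta$-shifts is well understood. Climenhaga and Thompson proved that their subshift factors are \emph{intrinsically ergodic}, that is, have a unique measure of maximal entropy \cite{CT}. They also treated H\"older potentials on the $\beta$-shifts themselves \cite{CT2}. Climenhaga and Cyr \cite{CC} then obtained a unique equilibrium state for every H\"older potential on every subshift factor.

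For negative bases, Liao and Steiner \cite{LS} proved that $T_{-\beta}$ is intrinsically ergodic. Shinoda and Yamamoto \cite{SY} proved that all subshift factors of $\Sigma_{-\beta}$ are intrinsically ergodic if and only if $\beta\ge\frac{1+\sqrt5}{2}$ and the expansion $d_{-\beta}(1)$ of $1$ is not periodic with odd period. They asked which further properties, such as uniqueness of equilibrium states and exponential mixing, hold for these shifts and their factors \cite[Remark 1.2]{SY}.

The difficulty with a general potential is to show that it is \emph{hyperbolic}, meaning that no equilibrium state has zero entropy. Buzzi \cite{B} proved hyperbolicity for transitive piecewise monotonic maps that are continuous. He conjectured that continuity can be dropped, for potentials that are H\"older in the natural coding (we follow the formulation in \cite[\S1]{CC}). The criterion of \cite{CC} requires that each word of length $n$ can be moved into a fixed collection with specification by changing $o(\log n)$ symbols. For $\beta$-shifts one change is enough. However, $T_{-\beta}$ is discontinuous, and no such bound on the number of changes is known for it.

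We prove hyperbolicity by a different argument and obtain the following result.

\begin{maintheorem}\label{A}
Let $\beta>1$, let $\pi\colon\Sigma_{-\beta}\to Y$ be a factor map onto a subshift, and let $\psi\colon Y\to\mathbb R$ be H\"older continuous.
\begin{enumerate}
\item Assume that $\beta\ge\frac{1+\sqrt5}{2}$, that $d_{-\beta}(1)$ is not periodic with odd period, and that $Y$ is not a single point. Then $\psi$ has a unique equilibrium state. This measure has positive entropy, the Gibbs property on a collection of words with specification, and exponential decay of correlations. It satisfies the central limit theorem and is the limiting distribution of $\psi$-weighted periodic orbits. The pressure $t\mapsto P(t\psi)$ is real analytic on $\mathbb R$.
\item For every $\beta>1$ there is a finite set $E_\beta\subset\Sigma_{-\beta}$ of periodic points, independent of $\pi$ and $\psi$, such that at most one ergodic equilibrium state of $\psi$ is not supported on $\pi(E_\beta)$. In particular, $Y$ is intrinsically ergodic whenever $h_{\rm top}(Y)>0$. If $h_{\rm top}(Y)=0$, then $Y$ has finitely many ergodic measures, and all of them are periodic.
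\end{enumerate}
\end{maintheorem}

\begin{rem}
To our knowledge, the uniqueness in (1) is new even for $Y=\Sigma_{-\beta}$. By \cite[Theorem A(2)]{SY}, the set $E_\beta$ cannot be dispensed with for any $\beta$ excluded in (1). Part (2) shows that every counterexample to intrinsic ergodicity has the same nature as the one found there.
\end{rem}

It is natural to hope that Theorem \ref{A}(1) holds for every piecewise monotonic map that is locally eventually onto. This is false, even without passing to a factor. Below, $\Sigma_f$ is the coding space of $f$ and $\rho\colon\Sigma_f\to[0,1]$ is the natural projection (see \S7).

\begin{maintheorem}\label{B}
There is a locally eventually onto map $f$ of $[0,1]$, with six affine branches of slope $2$ and positive entropy, which has the following properties.
\begin{enumerate}
\item Some ergodic measure of $f$ is not a weak* limit of periodic measures.
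\item For some polynomial $g$, the H\"older potential $g\circ\rho$ on $\Sigma_f$ has both an equilibrium state of zero entropy and one of positive entropy.
\end{enumerate}
\end{maintheorem}

\begin{rem}
Part (2) disproves Buzzi's conjecture. Part (1) gives a negative answer to the problem of Hofbauer and Raith \cite{HR}, who asked whether periodic measures are dense for every transitive piecewise monotonic map of positive entropy. By a theorem of Tazume \cite{Ta}, the measure in (1) necessarily has zero entropy.
\end{rem}

\begin{rem}
We deduce Theorem \ref{A} from Theorem \ref{C} in \S3, which concerns shifts defined by a single kneading sequence. We do not settle Buzzi's conjecture for the maps $x\mapsto\beta x+\alpha\bmod1$, which have two kneading sequences; see \cite{CLR} for a partial result. Nor do we decide whether H\"older continuity in Theorem \ref{A} can be weakened to the Bowen property.
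\end{rem}

\section{Preliminaries}

A \emph{subshift} is a closed set $Y\subset A^{\mathbb N}$ with $\sigma Y\subset Y$, where $A$ is finite and $\sigma$ is the left shift. We write $\LL(Y)$ for its language, $\LL_n(Y)$ for the words of length $n$, and $[w]$ for the cylinder of $w$. Every factor map $\pi$ between subshifts has a \emph{range} $r\ge0$: the symbol $\pi(x)_i$ is determined by $x_i\cdots x_{i+r}$. Measures are invariant Borel probability measures.

Let $\psi\colon Y\to\mathbb R$ be H\"older, with supremum norm $\|\psi\|$ and Birkhoff sums $S_m\psi$. There are $C_0>0$ and $\theta\in(0,1)$ such that, for all $m\ge1$ and $n\ge0$,
\begin{equation}\label{dist}
|S_m\psi(x)-S_m\psi(y)|\le C_0\theta^n\quad\text{if }x_1\cdots x_{m+n}=y_1\cdots y_{m+n}.
\end{equation}
For $\CC\subset\LL(Y)$ put
\[
\Lambda_n(\CC,\psi)=\sum_{w\in\CC,\,|w|=n}\sup_{[w]}e^{S_n\psi},\qquad
P(\CC,\psi)=\limsup_{n\to\infty}\frac1n\log\Lambda_n(\CC,\psi).
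\]
The \emph{pressure} $P(\psi)=P(\LL(Y),\psi)$ is the maximum of $h(\mu)+\int\psi\,d\mu$ over all measures \cite{W}, and the maximizers are the \emph{equilibrium states}. We also put
\[
Q(\psi)=\max_\mu\int\psi\,d\mu=\lim_{n\to\infty}\frac1n\max S_n\psi .
\]
This maximum is attained at an ergodic measure. The potential is \emph{hyperbolic} if $P(\psi)>Q(\psi)$. Measures lift through factor maps, so $Q(\psi\circ\pi)=Q(\psi)$.

\begin{defi}
A word $w\in\LL(Y)$ is \emph{$\tau$-free} if $\sigma^{|w|+\tau}[w]=Y$. The subshift $Y$ is \emph{exact} if each of its words is $\tau$-free for some $\tau\ge0$.
\end{defi}

If $Y$ is exact, then $\sigma Y=Y$, so a $\tau$-free word is $\tau'$-free for all $\tau'\ge\tau$. Subshift factors of exact subshifts are exact. An exact subshift with more than one point has positive entropy, since any choice of letters can be prescribed along a suitable arithmetic progression.

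We use two known results. For $\CC\subset\LL(Y)$, let $\GG(\CC,M)$ be the set of words of $\LL(Y)$ that have no suffix of length at least $M$ in $\CC$.

\begin{thm}[{\cite[Theorems 1.1 and 1.4]{C}}, with $\CC^-=\emptyset$]\label{Cl}
Let $Y$ be a subshift with $\sigma Y=Y$, let $\psi$ be H\"older, and let $\CC\subset\LL(Y)$ be closed under taking prefixes. Assume that
\begin{enumerate}[(I)]
\item for each $M$ there is $\tau$ such that any $v,w\in\GG(\CC,M)$ admit a word $u$ with $|u|\le\tau$ and $vuw\in\LL(Y)$;
\item $P(\CC,\psi)<P(\psi)$.
\end{enumerate}
Then $\psi$ has a unique equilibrium state $\mu$. It has the Gibbs property on a collection of words with specification, and it is the limiting distribution of $\psi$-weighted periodic orbits. For H\"older observables it satisfies the central limit theorem and has exponential decay of correlations up to a period. For H\"older $\chi$, the function $t\mapsto P(\psi+t\chi)$ is real analytic near $0$.
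\end{thm}

These properties are understood as in \cite{C}, also in Theorem \ref{A}. The period is $1$ if $\mu$ is ergodic for every power of $\sigma$.

\begin{thm}[\cite{At}]\label{Atk}
If $\mu$ is ergodic and $\int\varphi\,d\mu=0$, then $\liminf_n|S_n\varphi|=0$ almost everywhere.
\end{thm}

\section{$(-\beta)$-shifts}

We first describe the class of shifts to which our argument applies. Let $A=\{1,\dots,a\}$, fix a function $\sgn\colon A\to\{\pm1\}$, and extend it multiplicatively to words. For two sequences, or two words of equal length, write $x\prec y$ if
\[
\sgn(x_1\cdots x_{i-1})\,(y_i-x_i)>0
\]
at the first index $i$ where they differ. If $b\in A^{\mathbb N}$ satisfies $\sigma^kb\preceq b$ for all $k$, we call
\[
X_b=\{x\in A^{\mathbb N}:\sigma^kx\preceq b\text{ for all }k\ge0\}
\]
a \emph{kneading shift}. We write $B_n=b_1\cdots b_n$. The choice $\sgn\equiv1$ covers the $\beta$-shifts, two letters of opposite signs give the shifts of unimodal maps, and $\sgn\equiv-1$ gives the alternating order.

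\begin{defi}
A \emph{core} of $X_b$ is a subshift $K\subset X_b$ such that
\begin{enumerate}[(K1)]
\item $K$ is exact and has more than one point;
\item $K$ contains the cylinder $[B_{n_0}]$ of $X_b$ for some $n_0\ge1$;
\item there is a finite union $E$ of periodic orbits, disjoint from $K$, such that every point of $X_b$ is eventually mapped into $K\cup E$.
\end{enumerate}
\end{defi}

By (K3), every ergodic measure on $X_b$ is carried by $K$ or by $E$.

Now fix $\beta>1$ and write $T=T_{-\beta}$. The expansion of $t\in(0,1]$ is $d_{-\beta}(t)=(\lfloor\beta T^{i-1}t\rfloor+1)_{i\ge1}$, and $\Sigma_{-\beta}$ is the closure of the set of all expansions. We need the following description of $T$.

\begin{thm}[{\cite[Theorem 2.2 and \S4]{LS}}]\label{LSthm}
There are sets $(0,1]=U_0\supset U_1\supset\dots\supset U_n=U$, each a finite union of nondegenerate intervals with $TU_m=U_m$, such that the following hold.
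\begin{enumerate}
\item $U$ contains a left neighbourhood of $1$, including $1$. Every nonempty open interval in $U$ is mapped onto $U$ by an iterate of $T$.
\item For $m<n$, the set $U_m\setminus U_{m+1}$ is a disjoint union of open intervals $G_m,TG_m,\dots,T^{p_m-1}G_m$. The map $T^{p_m}$ is continuous on $G_m$, and $T^{p_m}G_m\subset G_m\cup U_{m+1}$.
\item $n=0$ if $\beta\ge\frac{1+\sqrt5}{2}$.
\end{enumerate}
\end{thm}

\begin{prop}\label{core}
For every $\beta>1$ there are a kneading shift $X_b\subset\Sigma_{-\beta}$, a core $K$ of $X_b$, and a finite union $E_\beta$ of periodic orbits such that every point of $\Sigma_{-\beta}$ is eventually mapped into $K\cup E_\beta$. If $\beta\ge\frac{1+\sqrt5}{2}$ and $d_{-\beta}(1)$ is not periodic with odd period, then $K=\Sigma_{-\beta}$.
\end{prop}

\begin{proof}
Take $a=\lceil\beta\rceil$ and $\sgn\equiv-1$, and let $I_c=(\frac{c-1}\beta,\frac c\beta)\cap(0,1)$ for $c\in A$. Then $TI_c=(0,1)$ for $c<a$, and $TI_a=(a-\beta,1)$. For a word $w$, the set $I_w=\bigcap_iT^{-(i-1)}I_{w_i}$ is an open interval. The nonempty intervals $I_w$ with a given $|w|$ are arranged from left to right according to $\prec$.

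Call $t$ \emph{regular} if its orbit stays in $\bigcup_cI_c$. The other points of $(0,1]$ are the countably many points whose orbit contains $1$. Let $X$ be the closure of the set of expansions of regular points, so that $\LL(X)=\{w:I_w\neq\emptyset\}$. Let $b\in X$ be the limit of these expansions as $t\uparrow1$.

\smallskip\noindent(\emph{Step} 1) $X=X_b$.
The interval $I_{B_k}$ is the rightmost one of its generation, so $X\subset X_b$. Conversely, we show by induction on the length that $I_w\ne\emptyset$ for $w\in\LL(X_b)$. Write $w=cv$, where $I_v\neq\emptyset$. If $c<a$, there is nothing to prove. If $c=a=b_1$, then $v\succeq v':=b_2\cdots b_{|w|}$. Thus $I_v$ equals $I_{v'}$ or lies to its right. Since $I_{v'}$ meets $TI_a=(a-\beta,1)$, so does $I_v$, and $I_w\neq\emptyset$.

\smallskip\noindent(\emph{Step} 2) The core.
Let $K$ be the closure of the set of expansions of regular points of $U$. It is an infinite subshift, and (K2) holds as soon as $I_{B_{n_0}}\subset U$. If $w\in\LL(K)$, then $I_w\cap U$ contains an open interval $J$, and $T^kJ=U$ for some $k$. If $t\in U$ is regular and not in the orbit of $1$, then its $T^k$-preimages in $J$ are regular. Hence $d_{-\beta}(t)\in\sigma^k([w]\cap K)$. These expansions are dense in $K$, and (K1) follows.

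Let $x\in X$. The intervals $I_{x_1\cdots x_k}$ shrink to a point $t$. If $t$ fails to belong to one of them, then some shift of $x$ is the limit of regular expansions at an endpoint of some $I_c$, taken from inside $I_c$. Such a limit is $cb$, $c1b$ or $b$, so $x$ is eventually mapped to $b\in K$.

Otherwise $t$ is regular and $x=d_{-\beta}(t)$. If the orbit of $t$ meets $U$, then the orbit of $x$ meets $K$. If not, the orbit of $t$ eventually stays in some $U_m\setminus U_{m+1}$. Since $T^{p_m}$ is affine and expanding on $G_m$, at most one point of $G_m$ has all its $T^{p_m}$-iterates in $G_m$, and such a point is periodic. This proves (K3).

\smallskip\noindent(\emph{Step} 3) The rest of $\Sigma_{-\beta}$.
A point $x\in\Sigma_{-\beta}\setminus X$ has a prefix $w\notin\LL(X)$. The points whose expansion begins with $w$ form an interval without regular points, hence a single non-regular point. So $x$ is the expansion of that point and is eventually mapped to $d_{-\beta}(1)$. Either $d_{-\beta}(1)$ is periodic, and we add its orbit to $E$ to form $E_\beta$, or $T(1)$ is a regular point of $U$ and $\sigma d_{-\beta}(1)\in K$.

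Finally, assume the hypotheses of the last assertion. Then $U=(0,1]$, so $K=X$. If the orbit of $1$ contains no point $j/\beta$ with $j$ an integer, then $b=d_{-\beta}(1)$ by continuity. Otherwise $1$ has even least period $p$ and $T^{p-1}(1)=j/\beta$. Then $T^{p-1}$ maps small left neighbourhoods of $1$ to right neighbourhoods of $j/\beta$, where $T$ and the first digit are continuous from the right. Again $b=d_{-\beta}(1)$. Since $\Sigma_{-\beta}=X_{d_{-\beta}(1)}$ under our hypothesis \cite[Theorem 11]{IS}, we get $K=\Sigma_{-\beta}$.
\end{proof}

We can now state the result behind Theorem \ref{A}.

\begin{maintheorem}\label{C}
Let $K$ be a core of a kneading shift, and let $Y$ be a subshift factor of $K$ with more than one point. Then every H\"older potential $\psi$ on $Y$ is hyperbolic and satisfies all the conclusions of Theorem \ref{A}(1).
\end{maintheorem}

For $\beta$-shifts this recovers \cite[Corollary 1.3]{CC}. The proof is in \S5.

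\section{Graph presentation of kneading shifts}

In this section and the next, $X=X_b$ is a kneading shift with a core $K$. By (K1) and (K2) we can fix $n_1\ge n_0$ with
\begin{equation}\label{lift}
\sigma^{n_1}[B_{n_0}]=K.
\end{equation}
A word of $\LL(X)$ is \emph{anchored} if it begins with $B_{n_0}$. The cylinder of an anchored word lies in $K$, and freeness of such a word always refers to $K$.

The \emph{depth} $D(x)\in\{0,1,\dots,\infty\}$ of $x$ is the length of the longest common prefix of $x$ and $b$. The \emph{state} $k(w)\ge0$ of a word $w$ is the length of the longest suffix of $w$ that is a prefix of $b$. The states are the vertices of the graph used in \cite[\S4]{SY}, a form of Hofbauer's Markov diagram, and $k(w)$ is the vertex reached by reading $w$. Let $F(w)=\{y:wy\in X\}$.

\begin{lem}\label{state}
\begin{enumerate}
\item For $w\in\LL(X)$ we have $F(w)=F(B_{k(w)})$, and $k(wv)=k(B_{k(w)}v)$ for every word $v$.
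\item For every $N$ there is $\tau$ such that all anchored words of state at most $N$ are $\tau$-free. If $b$ is eventually periodic, one $\tau$ works for all anchored words.
\end{enumerate}
\end{lem}

\begin{proof}
A suffix of $w$ that is not a prefix of $b$ is strictly smaller than the prefix of $b$ of the same length. It therefore imposes no condition on what follows, and
\[
F(w)=\{y\in X: B_jy\preceq b\text{ whenever $B_j$ is a suffix of $w$}\}.
\]
The words $w$ and $B_{k(w)}$ have the same suffixes of the form $B_j$, which gives (1).

The condition $B_jy\preceq b$ reads $y\preceq\sigma^jb$ or $y\succeq\sigma^jb$, according to $\sgn(B_j)$. So there are only finitely many sets $F(w)$ if $b$ is eventually periodic. For anchored $w$, exactness gives $\sigma^{|w|+\tau}[w]=\sigma^\tau F(w)=K$ for all large $\tau$. In both cases of (2) only finitely many sets $F(w)$ occur, and (2) follows.
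\end{proof}

Given $w\in\LL(X)$ and $0\le t\le|w|$, put $k_t=k(w_1\cdots w_t)$ and $s_t=t-k_t$. Since $k_t\le k_{t-1}+1$, the sequence $s_t$ is nondecreasing. We call $t$ a \emph{fall} if $s_t>s_{t-1}$. The next lemma says that the state at which a fall lands can be read from the orbit of $b$.

\begin{lem}\label{fall}
Let $t$ be a fall with $j=k_t\ge1$, and put $m=s_t-s_{t-1}$. Then
\[
w_{s_{t-1}+1}\cdots w_{t-1}=B_{m+j-1}\qquad\text{and}\qquad D(\sigma^mb)=j-1.
\]
\end{lem}

\begin{proof}
The first identity holds because $k_{t-1}=m+j-1$. As $t$ is a fall, $w_t\ne b_{m+j}$. Comparing with $w_{s_t+1}\cdots w_t=B_j$, we obtain $b_{m+1}\cdots b_{m+j-1}=B_{j-1}$ and $b_{m+j}\neq w_t=b_j$.
\end{proof}

The counting in the next proof is a short variant of \cite[Proposition 4.3]{SY}.

\begin{prop}\label{escape}
Suppose that $b$ is not periodic. There is $N_0\ge 1$ such that, for every $N\ge n_0$, some word of $\LL(X)$ beginning with $B_N$ has state at most $N_0$.
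\end{prop}

\begin{proof}
Choose $M\ge2$ with $\frac1M\log(M+1)<h_{\rm top}(K)$, and choose $N_0>\max_{1\le m<M}D(\sigma^mb)$. Suppose that all words $w$ beginning with $B_N$ have state greater than $N_0$. The falls of such a word occur after time $N$, so they land at states $j>N_0$. By Lemma \ref{fall}, every jump of $s_t$ is then at least $M$.

Cutting $w$ at the values of $s_t$ splits it into prefixes of $b$, so $w$ is determined by its length and these values. Any $M$ consecutive integers contain at most one value. Hence there are at most $(M+1)^{\lceil n/M\rceil}$ such words of length $n$. Since $\sigma^\ell[B_N]=K$ for some $\ell\ge N$, we obtain $\#\LL_n(K)\le(M+1)^{\lceil(n+\ell)/M\rceil}$ for all $n$. This contradicts the choice of $M$.
\end{proof}

\section{Proof of Theorem \ref{C}}

The main step is to find arbitrarily long, uniformly free words whose Birkhoff sums are within a bounded distance of the best possible average. Unlike a bound on the pressure of $K$, this property passes to factors.

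Let $\varphi$ be a H\"older function on $K$ with $Q(\varphi)=0$, and let $\mu$ be an ergodic measure on $K$ with $\int\varphi\,d\mu=0$. Extend $\varphi$ to a H\"older function on $X$, and subtract a large constant on a clopen neighbourhood of $E$ disjoint from $K$. By (K3) we may thus assume that
\begin{equation}\label{per}
S_m\varphi(p)\le0\qquad\text{whenever }p\in X\text{ and }\sigma^mp=p.
\end{equation}
Let $C_0$ and $\theta$ be the constants in \eqref{dist} for this extension, and put $C_1=C_0/(1-\theta)$.

\begin{lem}\label{ascent}
Let $x\in X$ and $m\ge1$. If $D(\sigma^ix)<D(\sigma^mx)$ for $0\le i<m$, then $S_m\varphi(x)\le C_1\theta^{D(x)}$.
\end{lem}

\begin{proof}
Put $n=D(x)<\infty$, and suppose first that $D(\sigma^ix)\le n$ for $0\le i<m$. Both $x$ and $\sigma^mx$ begin with $B_n$, so $p=(x_1\cdots x_m)^\infty$ agrees with $x$ in the first $m+n$ symbols. For $0\le i<m$, the points $\sigma^ip$ and $\sigma^ix$ therefore share their first $n+1$ symbols, and these symbols already show that $\sigma^ix\prec b$. Hence $\sigma^ip\prec b$, and so $p\in X$. By \eqref{dist} and \eqref{per}, $S_m\varphi(x)\le C_0\theta^n$.

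In general, cut the orbit segment at the times when the depth exceeds all its earlier values. The special case applies to each piece. The initial depths of the pieces are distinct integers not smaller than $n$, and summing gives the claim.
\end{proof}

This upper bound yields a lower bound along the orbit of $b$.

\begin{lem}\label{prefix}
Suppose that $b$ is not periodic and $b\in\supp\mu$. Then
\[
S_m\varphi(b)\ge-C_1\theta^{D(\sigma^mb)}\qquad\text{for all }m\ge1.
\]
\end{lem}

\begin{proof}
Put $d=D(\sigma^mb)<\infty$ and take $n>m+d$. Since $\mu[B_n]>0$, there is a $\mu$-generic point $x\in[B_n]$. Let $t_0=0$, and let $t_{i+1}$ be the least $t\ge t_i+m$ with $\sigma^tx\in[B_n]$. The point $\sigma^{t_i+m}x$ has depth exactly $d<n$. So Lemma \ref{ascent} applies to its orbit up to time $t_{i+1}$. Together with \eqref{dist}, it gives
\[
S_{t_{i+1}-t_i}\varphi(\sigma^{t_i}x)\le\eta_n:=S_m\varphi(b)+C_0\theta^{n-m}+C_1\theta^d .
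\]
Thus $S_{t_i}\varphi(x)\le i\eta_n$. Each interval $[t_i,t_{i+1})$ contains at most $m$ visits to $[B_n]$, so $\liminf i/t_i\ge\mu[B_n]/m>0$. Since $S_{t_i}\varphi(x)/t_i\to0$, we must have $\eta_n\ge0$. Now let $n\to\infty$.
\end{proof}

\begin{prop}\label{key}
There are $\tau$ and $C$ such that $K$ has arbitrarily long $\tau$-free words $w$ with $S_{|w|}\varphi\ge-C$ on $[w]$.
\end{prop}

\begin{proof}
By \eqref{dist}, it suffices to have the lower bound at one point of $[w]$.

\smallskip\noindent(\emph{Case} 1) $b$ is eventually periodic.
For each $n$ there is $x\in K$ with $S_n\varphi(x)\ge0$, because $\int S_n\varphi\,d\mu=0$. By \eqref{lift}, $x=\sigma^{n_1}\tilde x$ for some $\tilde x\in[B_{n_0}]$. Then $S_{n_1+n}\varphi(\tilde x)\ge-n_1\|\varphi\|$, and Lemma \ref{state}(2) applies to the anchored word $\tilde x_1\cdots\tilde x_{n_1+n}$.

\smallskip\noindent(\emph{Case} 2) $b$ is not eventually periodic and $b\notin\supp\mu$.
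The orbit of $b$ is $\mu$-null, since atoms are periodic. By Theorem \ref{Atk}, there is $x\in\supp\mu$ outside this orbit with $S_n\varphi(x)\ge-1$ for infinitely many $n$. Choose $\tilde x$ as in Case 1. The depth is bounded on $\supp\mu$, and $\sigma^i\tilde x\ne b$ for $i<n_1$. So the depth is bounded on the orbit of $\tilde x$, and the prefixes of $\tilde x$ have bounded states. We conclude as in Case 1.

\smallskip\noindent(\emph{Case} 3) $b$ is not eventually periodic and $b\in\supp\mu$.
Take $N_0$ from Proposition \ref{escape}, and let $N>\max\{N_0,n_0\}$. Let $w$ be a \emph{shortest} word of $\LL(X)$ that begins with $B_N$ and has state at most $N_0$. By Lemma \ref{state}(2), $w$ is $\tau$-free with $\tau$ independent of $N$.

By minimality, the states $k_N,k_{N+1},\dots,k_{|w|-1}$ exceed $N_0$. They are also distinct: otherwise Lemma \ref{state}(1) would let us delete the letters between two equal states. Let $t_1<\dots<t_q$ be the falls of $w$. Then $t_1>N$ and $t_q=|w|$. Put $u_0=0$, and for $1\le i<q$ put
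\[
u_i=s_{t_i},\qquad m_i=u_i-u_{i-1},\qquad j_i=k_{t_i}.
\]
The $j_i$ are distinct positive integers.

Let $x\in[w]$ and $1\le i<q$. By Lemma \ref{fall}, the point $\sigma^{u_{i-1}}x$ begins with $B_{m_i+j_i-1}$, and $D(\sigma^{m_i}b)=j_i-1$. So \eqref{dist} and Lemma \ref{prefix} give
\[
S_{m_i}\varphi(\sigma^{u_{i-1}}x)\ge S_{m_i}\varphi(b)-C_0\theta^{j_i-1}\ge-(C_0+C_1)\theta^{j_i-1}.
\]
The part of $w$ after position $u_{q-1}$ is a nonempty prefix of $b$ followed by one letter. For the same reasons it contributes at least $-C_0-C_1-\|\varphi\|$. As the $j_i$ are distinct,
\[
S_{|w|}\varphi(x)\ge-(C_0+C_1)\Bigl(\frac1{1-\theta}+1\Bigr)-\|\varphi\|,
\]
and this bound does not depend on $N$.
\end{proof}

Next we turn such words into a pressure gap. As in \cite{CC}, entropy is produced by inserting markers.

\begin{lem}\label{gap}
Let $Y$ be an exact subshift with more than one point, and let $\psi$ be H\"older. Suppose that, for some $\tau$ and $C$, there are arbitrarily long $\tau$-free words $v$ with $S_{|v|}\psi\ge-C$ on $[v]$. Then $P(\psi)>0$.
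\end{lem}

\begin{proof}
At least two letters occur in $Y$. After increasing $\tau$, we may assume that all letters of $Y$ are $\tau$-free. By compactness we can choose words $v^1,v^2,\dots$ as in the statement which agree with a point $y\in Y$ on longer and longer initial segments. Put $\ell_i=|v^i|+\tau+1$. Passing to a subsequence, we may assume that $v^{i'}$ begins with $y_1\cdots y_{\ell_i}$ whenever $i<i'$. Choose a letter $c_i\ne y_{\ell_i}$ of $Y$, and set
\[
V_i=\{x\in[v^i]:x_{\ell_i}=c_i\},\qquad L_i=\ell_i+\tau,\qquad C'=C+(2\tau+1)\|\psi\|.
\]
Then $\sigma^{L_i}V_i=\sigma^{\tau+1}[c_i]=Y$, and $S_{L_i}\psi\ge-C'$ on $V_i$. For $i<i'$, points of $V_i$ and $V_{i'}$ differ at position $\ell_i\le\min\{L_i,L_{i'}\}$.

Fix an integer $R\ge2e^{C'}$, and let $L=\max_{i\le R}L_i$. For each $(i_1,\dots,i_q)\in\{1,\dots,R\}^q$, choose a point of
\[
V_{i_1}\cap\sigma^{-L_{i_1}}V_{i_2}\cap\dots\cap\sigma^{-(L_{i_1}+\dots+L_{i_{q-1}})}V_{i_q}
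\]
and take its prefix of length $L_{i_1}+\dots+L_{i_q}$. Looking at the first entry where two tuples differ, we see that these $R^q$ words are distinct. Therefore
\[
\sum_{n\le qL}\Lambda_n(\LL(Y),\psi)\ge R^qe^{-qC'}\ge2^q
\]
for all $q$, and so $P(\psi)\ge L^{-1}\log2$.
\end{proof}

Let $\pi\colon K\to Y$ be a factor map of range $r$. Let $\CC_J$ be the set of prefixes of the points $\sigma^j\pi(b)$, $0\le j\le J$.

\begin{lem}\label{spec}
For every $M$ there is $\tau$ such that all words of $\GG(\CC_{n_1},M)$ are $\tau$-free in $Y$.
\end{lem}

\begin{proof}
Let $v\in\GG(\CC_{n_1},M)$. By \eqref{lift}, there is $\tilde x\in[B_{n_0}]$ with $\pi(\sigma^{n_1}\tilde x)\in[v]$. Let $w$ be the prefix of $\tilde x$ of length $n_1+|v|+r$. Put $k=k(w)$ and $j=\max\{0,k-|v|-r\}\le n_1$.

Suppose that $k>n_1+M+r$. The last $k-j$ symbols of $w$ come after position $n_1$ and form a prefix of $\sigma^jb$. Hence the last $k-j-r>M$ symbols of $v$ form a prefix of $\sigma^j\pi(b)$, which is impossible.

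So $k\le n_1+M+r$, and $w$ is $\tau'$-free with $\tau'$ depending only on $M$. Since $\pi(\sigma^{n_1}[w])\subset[v]$, the word $v$ is $(\tau'+r)$-free.
\end{proof}

We now prove Theorem \ref{C}. Subtracting a constant, assume that $Q(\psi)=0$. Apply Proposition \ref{key} to $\varphi=\psi\circ\pi$. A $\tau$-free word $w$ with $|w|>r$ has an image $v$ of length $|w|-r$, and $v$ is $(\tau+r)$-free. By \eqref{dist}, $S_{|v|}\psi$ is bounded below on $[v]$, uniformly over the words $w$ given by the proposition. Lemma \ref{gap} yields $P(\psi)>0=Q(\psi)$. Thus $\psi$ is hyperbolic, and its equilibrium states have positive entropy.

The collection $\CC_J$ is closed under taking prefixes and has at most $J+1$ words of each length. Hence
\begin{equation}\label{PC}
P(\CC_J,\psi)\le Q(\psi)<P(\psi).
\end{equation}
By Lemma \ref{spec} and \eqref{PC}, Theorem \ref{Cl} applies with $\CC=\CC_{n_1}$. Let $\mu_\psi$ be the unique equilibrium state. Since the same argument applies to every $t\psi$, the pressure is analytic on all of $\mathbb R$.

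It remains to show that the period is $1$. For $p\ge1$, regard $(Y,\sigma^p)$ as a subshift over the alphabet $\LL_p(Y)$, with potential $S_p\psi$. Let $\CC$ consist of the words of $\CC_{n_1+p}$ whose length is a multiple of $p$. Condition (II) follows from \eqref{PC}. A word of this subshift with no suffix of at least $M$ blocks in $\CC$ belongs to $\GG(\CC_{n_1},(M+1)p)$. So (I) follows from Lemma \ref{spec}, with $\tau$ a multiple of $p$. Therefore $S_p\psi$ has a unique equilibrium state for $\sigma^p$, which is necessarily ergodic. As $\mu_\psi$ is such an equilibrium state, it is ergodic for $\sigma^p$. This completes the proof. \qed

\section{Proof of Theorem \ref{A}}

Let $K$ and $E_\beta$ be as in Proposition \ref{core}.

\smallskip\noindent(1) Here $K=\Sigma_{-\beta}$, so the statement is a case of Theorem \ref{C}.

\smallskip\noindent(2) Every point of $Y$ is eventually mapped into $\pi(K)\cup\pi(E_\beta)$. So every ergodic measure on $Y$ is carried by $\pi(K)$ or by $\pi(E_\beta)$. An equilibrium state of $\psi$ carried by $\pi(K)$ is also an equilibrium state of $\psi|_{\pi(K)}$. The latter is unique, by Theorem \ref{C} or because $\pi(K)$ is a single point. This proves the first assertion.

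If $h_{\rm top}(Y)>0$, no ergodic measure of maximal entropy is periodic, so there is exactly one. If $h_{\rm top}(Y)=0$, the exact subshift $\pi(K)$ is a single point, and all measures are carried by the finite set $\pi(K)\cup\pi(E_\beta)$. \qed

\section{Proof of Theorem \ref{B}}

Let $f$ be affine with slope $2$ on each of finitely many disjoint open intervals $I_c$, which cover $[0,1]$ up to finitely many points. The values of $f$ at those points will not matter. Define the intervals $I_w$ as in \S3, and let $\Sigma_f$ be the subshift with language $\{w:I_w\neq\emptyset\}$. Let $\rho(x)$ be the point to which the intervals $I_{x_1\cdots x_n}$ shrink. The map $\rho$ is H\"older and at most two-to-one. Outside a countable set it is injective and satisfies $\rho\circ\sigma=f\circ\rho$.

We obtain $f$ by blowing up a backward orbit of an interval exchange. This is the inverse of a construction of piecewise contractions due to Pires \cite{P}. The use of an exchange with two ergodic measures is inspired by Levitt's example of a wandering interval \cite{Le}.

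\smallskip\noindent(\emph{Step} 1) Construction of $f$.
By Keane \cite{K}, there is a minimal exchange $S$ of four intervals of $[0,1)$ with two distinct ergodic measures $m_1$ and $m_2$. By minimality, both are non-atomic and have full support. Choose $z$ such that its full orbit avoids the endpoints of the four intervals and the sequence $z_n=S^{-n}z$, $n\ge0$, is equidistributed for $m_2$. The $z_n$ are distinct and dense.

The point $z$ cuts one of the four intervals in two, giving five open intervals $\Delta_1,\dots,\Delta_5$. For $n\ge1$ define $c_n$ by $z_n\in\Delta_{c_n}$. Put
\[
H(t)=\sum_{n:\,z_n<t}2^{-n-1},\qquad J_n=\bigl(H(z_n),\,H(z_n)+2^{-n-1}\bigr).
\]
The intervals $J_n$ are disjoint, are ordered like the $z_n$, and have total length $1$. Let $I_0=J_0$. For $1\le c\le5$, let $I_c$ be the convex hull of the $J_n$ with $n\ge1$ and $c_n=c$.

Suppose that $z_n<z_{n'}$ lie in the same $\Delta_c$. Then $S$ maps $[z_n,z_{n'})$ onto $[z_{n-1},z_{n'-1})$, and the first of these intervals does not contain $z_0$. Hence
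\[
H(z_{n'-1})-H(z_{n-1})=2\bigl(H(z_{n'})-H(z_n)\bigr).
\]
So there is an affine map of slope $2$ on $I_c$ that sends each $J_n\subset I_c$ onto $J_{n-1}$. We let $f$ be this map on $I_c$. On $I_0$ we let $f$ be the increasing affine map onto $(0,1)$, which also has slope $2$.

Let $V$ be a nonempty open interval. If $V\subset J_n$, then $f^{n+1}V$ is an interval $2^{n+1}$ times as long. After finitely many repetitions we reach an interval that lies in no $J_n$. It meets two of the $J_n$, so it contains a third one, say $J_k$, and $f^{k+1}J_k=(0,1)$. Thus $f$ is locally eventually onto, $\Sigma_f$ is exact, and its entropy is positive.

\smallskip\noindent(\emph{Step} 2) The measures on $\Sigma_f$.
Every nonempty $I_w$ meets some $J_n$, and the itinerary of each point of $J_n$ begins with $W_n=c_nc_{n-1}\cdots c_10$. This has two consequences.
\begin{itemize}
\item A word of $\Sigma_f$ whose only $0$ is its last letter is one of the $W_n$.
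\item A word $u$ without $0$ belongs to $\LL(\Sigma_f)$ if and only if the open interval $\Delta_u=\bigcap_iS^{-(i-1)}\Delta_{u_i}$ is nonempty. Here we use the density of the $z_n$.
\end{itemize}
So the subshift $Z$ of points without $0$ is the coding space of $S$. It has at most $4n+1$ words of length $n$, and hence zero entropy. It has no periodic point: if $u^\infty\in Z$, then the translation $S^{|u|}$ on $\Delta_u$ must be the identity, contrary to minimality.

The coding of $S$ is injective, because any two points are separated by some $z_n$, a preimage of the partition point $z$. Thus $m_1$ and $m_2$ give distinct non-atomic ergodic measures $\mu_1$ and $\mu_2$ on $Z$.

Let $\NN$ be the weak* closure of the set of ergodic measures $\nu$ on $\Sigma_f$ with $\nu[0]>0$. It contains all periodic measures. We claim that
\begin{equation}\label{notin}
\mu_1\notin\NN.
\end{equation}
Fix a word $u$ without $0$ and $\varepsilon>0$. By equidistribution, there is $C$ such that, for every $n$, the number of occurrences of $u$ in $W_n$ differs from $\mu_2[u]\,|W_n|$ by at most $\varepsilon|W_n|+C$. Let $\nu$ be ergodic with $\nu[0]>0$. A $\nu$-generic point is a concatenation of words $W_n$, each containing exactly one $0$. Therefore
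\[
|\nu[u]-\mu_2[u]|\le\varepsilon+C\nu[0].
\]
This inequality extends to all $\nu\in\NN$. So $\mu_2$ is the only possible element of $\NN$ with $\nu[0]=0$, which proves \eqref{notin}.

\smallskip\noindent(\emph{Step} 3) Proof of (1).
Since $\mu_1$ is non-atomic, $\rho_*\mu_1$ is a non-atomic ergodic measure of $f$, and $\mu_1$ is the only measure that projects to it. So $\rho_*\mu_1$ lies outside the compact set $\rho_*\NN$. This set contains every periodic measure of $f$, except possibly the finitely many whose orbit meets an endpoint of some $I_c$. This proves (1).

\smallskip\noindent(\emph{Step} 4) Proof of (2).
By Milman's theorem, every extreme point of the closed convex hull $\NN'$ of $\NN$ belongs to $\NN$. Since $\mu_1$ is ergodic, \eqref{notin} gives $\mu_1\notin\NN'$. Hence $\rho_*\mu_1$ lies outside the compact convex set $\rho_*\NN'$. By the Hahn--Banach and Weierstrass theorems, there is a polynomial $g_0$ such that $\varphi=g_0\circ\rho$ satisfies
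\begin{equation}\label{sep}
\int\varphi\,d\mu_1>\max_{\nu\in\NN}\int\varphi\,d\nu .
\end{equation}
For $t\ge0$ put
\[
p_1(t)=\max_{\nu(Z)=1}\,t\int\varphi\,d\nu,\qquad
p_2(t)=\max_{\nu\in\NN}\Bigl(h(\nu)+t\int\varphi\,d\nu\Bigr).
\]
The second maximum is attained because entropy is upper semicontinuous. Both functions are continuous. Every ergodic measure is carried by $Z$ or belongs to $\NN$, so $P(t\varphi)=\max\{p_1(t),p_2(t)\}$.

We have $p_2(0)=h_{\rm top}(\Sigma_f)>0=p_1(0)$, while \eqref{sep} gives $p_2(t)<p_1(t)$ for large $t$. So $p_1(t_0)=p_2(t_0)$ for some $t_0>0$. Maximizers $\nu_1$ for $p_1(t_0)$ and $\nu_2$ for $p_2(t_0)$ are both equilibrium states of $t_0\varphi$. The first has zero entropy, and the second satisfies
\[
h(\nu_2)=p_1(t_0)-t_0\int\varphi\,d\nu_2\ge t_0\Bigl(\int\varphi\,d\mu_1-\int\varphi\,d\nu_2\Bigr)>0 .
\]
Thus $g=t_0g_0$ has the required property. \qed

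\begin{thebibliography}{CLR}

\bibitem[At]{At} G. Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) \textbf{13} (1976), 486--488.

\bibitem[B]{B} J. Buzzi, \emph{Entropy of equilibrium measures of continuous piecewise monotonic maps}, Stoch. Dyn. \textbf{4} (2004).

\bibitem[CLR]{CLR} L. Carapezza, M. L\'opez and D. Robertson, \emph{Unique equilibrium states for some intermediate beta transformations}, arXiv:1810.05607.

\bibitem[C]{C} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. \textbf{364} (2018), 441--504; arXiv:1502.00931.

\bibitem[CC]{CC} V. Climenhaga and V. Cyr, \emph{Positive entropy equilibrium states}, Israel J. Math. \textbf{232} (2019), 899--920; arXiv:1708.02272.

\bibitem[CT]{CT} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. \textbf{192} (2012), 785--817.

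\bibitem[CT2]{CT2} V. Climenhaga and D. J. Thompson, \emph{Equilibrium states beyond specification and the Bowen property}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 401--427.

\bibitem[HR]{HR} F. Hofbauer and P. Raith, \emph{Density of periodic orbit measures for transformations on the interval with two monotonic pieces}, Fund. Math. \textbf{157} (1998), 221--234.

\bibitem[IS]{IS} S. Ito and T. Sadahiro, \emph{Beta-expansions with negative bases}, Integers \textbf{9} (2009), 239--259.

\bibitem[K]{K} M. Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. \textbf{26} (1977), 188--196.

\bibitem[Le]{Le} G. Levitt, \emph{La d\'ecomposition dynamique et la diff\'erentiabilit\'e des feuilletages des surfaces}, Ann. Inst. Fourier \textbf{37} (1987), 85--116.

\bibitem[LS]{LS} L. Liao and W. Steiner, \emph{Dynamical properties of the negative beta-transformation}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1673--1690; arXiv:1101.2366.

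\bibitem[P]{P} B. Pires, \emph{Symbolic dynamics of piecewise contractions}, arXiv:1803.01226.

\bibitem[R]{R} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem[SY]{SY} M. Shinoda and K. Yamamoto, \emph{Intrinsic ergodicity for factors of $(-\beta)$-shifts}, arXiv:1810.11135.

\bibitem[Ta]{Ta} R. Tazume, \emph{Density of periodic measures for piecewise monotonic maps}, arXiv:2311.03856.

\bibitem[W]{W} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics \textbf{79}, Springer, 1982.

\end{thebibliography}

\end{document}
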